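\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\bQ{{\overline{\mathbb Q}}}
\def\M{{\mathcal M}}
\def\I{{\mathcal I}}
\def\G{{\mathcal G}}
\def\LL{{\mathcal L}}
\def\PP{{\mathcal P}}
\def\CC{{\mathcal C}}
\def\h{{\mathfrak h}}
\def\m{{\mathfrak m}}
\def\dlog{\operatorname{dlog}}
\def\rank{\operatorname{rank}}
\newcommand{\para}[1]{\bigskip\noindent{\bf #1}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Periods of Cluster String Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

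\begin{document}
\maketitle

\begin{abstract}
For each Dynkin diagram $D$, Arkani-Hamed, He and Lam defined a cluster string amplitude, which in type $A$ is the tree-level open string amplitude. We determine for which $D$ the $\alpha'$-expansion is mixed Tate. In the classical types and in type $G_2$, all coefficients are values of multiple polylogarithms at algebraic points. In types $E_6$, $E_7$, $E_8$, $F_4$, some coefficient, regarded as a motivic period, is not mixed Tate. Outside type $A$, motivic multiple zeta values never suffice. The obstruction in type $E$ is the singular K3 surface of discriminant $-7$, and in type $F_4$ it is the modular curve $X_1(14)$. The same dichotomy decides whether the cluster configuration space has a quasi-polynomial point count, and whether it has genus zero.

\medskip\noindent{\it Key words:} cluster algebras; string amplitudes; periods; mixed Hodge structures; K3 surfaces
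\end{abstract}

\section{Introduction}

\noindent{\bf 1.1.} Tree-level open string amplitudes are integrals over the positive part of $\M_{0,n}$. By theorems of Terasoma \cite{Ter} and Brown \cite{Brown}, the coefficients of their expansion in $\alpha'$ are rational combinations of multiple zeta values.

Let $D$ be a connected Dynkin diagram of rank $n$, and let $\Pi$ index the cluster variables of type~$D$. Arkani-Hamed, He and Lam \cite{AHL} (see also \cite{AHLT}) defined the \emph{cluster configuration space} $\M_D\subset(\C^*)^\Pi$ by the $u$-equations
\begin{gather}\label{eq:u}
u_\gamma+\prod_{\omega\in\Pi}u_\omega^{(\omega||\gamma)}=1,\qquad \gamma\in\Pi,
\end{gather}
where $(\omega||\gamma)$ is the compatibility degree. It is a smooth variety of dimension $n$, with a positive part and a canonical form $\Omega$. The \emph{cluster string amplitude} is
\begin{gather*}
\I_D(s)=\int_{\M_{D,>0}}\Omega\,\prod_{\gamma\in\Pi}u_\gamma^{s_\gamma},\qquad s_\gamma=\alpha'U_\gamma .
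\end{gather*}
For $D=A_n$ one recovers $\M_{0,n+3}$ and the open string amplitude.

In every type, $\I_D$ factorizes on its massless poles as a string amplitude does. The point counts of $\M_D$ found in \cite{AHL,HWZZ} are all quasi-polynomials. This suggests that Brown's theorem might extend to all $D$, with multiple zeta values replaced by values of multiple polylogarithms. In this paper we decide for which $D$ it does.

\para{1.2.} The function
\begin{gather}\label{eq:J}
J(s):=\I_D(s)\prod_{\gamma\in\Pi}\big(e^{2\pi i s_\gamma}-1\big)=\sum_{\nu\in\Z_{\geq0}^\Pi}J_\nu\,(2\pi i s)^\nu
\end{gather}
is entire. The numbers $J_\nu$ span the same $\Q[(2\pi i)^{\pm1}]$-module as the Laurent coefficients of $\I_D$ at $s=0$. Each $J_\nu$ has a natural lift to a motivic period. We work with the Hodge realization $J_\nu^\h$ of this lift, defined in Section~3.4.

Let $\PP\subset\C$ be the $\bQ[(2\pi i)^{-1}]$-algebra generated by the iterated integrals
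\begin{gather*}
\int_\ell\frac{{\rm d}x}{x-e_1}\cdots\frac{{\rm d}x}{x-e_k},\qquad e_1,\dots,e_k\in\bQ,
\end{gather*}
along paths $\ell$ that have algebraic endpoints and avoid the $e_j$. These are values of multiple polylogarithms at algebraic points.

\begin{Theorem}\label{thm:main}\
\begin{enumerate}\itemsep=0pt
\item[$1.$] If $D$ is $A_n$, $B_n$, $C_n$, $D_n$ or $G_2$, then every $J_\nu^\h$ is mixed Tate, and every $J_\nu$ lies in $\PP$.
\item[$2.$] If $D$ is $E_6$, $E_7$, $E_8$ or $F_4$, then some $J_\nu^\h$ is not mixed Tate.
\item[$3.$] If $D$ is not of type $A$, then some $J_\nu^\h$ does not come from a mixed Tate motive over $\Z$. In particular, it is not a polynomial in motivic multiple zeta values and $(2\pi i)^{\pm1}$.
\end{enumerate}
\end{Theorem}

The theorem is unconditional. Passing from the lifts in parts~2 and~3 to the numbers themselves requires Grothendieck's period conjecture, that is, injectivity of the period map on motivic periods \cite{HM}. Granting that conjecture, the expansion of $\I_D$ is polylogarithmic exactly in the classical types and $G_2$, and it consists of multiple zeta values exactly when $\I_D$ is the ordinary string amplitude. Our proof does not locate the first non-Tate coefficient.

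\para{1.3.} The geometry behind part~2 is the surface
\begin{gather}\label{eq:K3}
\Sigma\colon\quad a+b+c+\frac1{abc}=1+ab+\frac1a+\frac1b .
\end{gather}
We show (Proposition~\ref{prop:E6}) that four $F$-polynomials of type $E_6$ cut out an open subset of $\Sigma$. We also show (Proposition~\ref{prop:K3}) that $\Sigma$ is birational to the singular K3 surface of discriminant $-7$. Over $\C$, this is the surface that Brown and Schnetz \cite{BS} found in $\phi^4$ theory. Folding $E_6$ to $F_4$ gives the curve $a=b$ on $\Sigma$, which is birational to $X_1(14)$.

This also settles the question of quasi-polynomiality in all types. Following Brown and Dupont \cite{BDgenus}, we say that $\M_D$ has \emph{genus zero} if $H^n_c(\M_D)$ has no Hodge type $(p,0)$ with $p>0$. This is the condition under which their theory assigns a unique canonical form to each component of $\M_D(\R)$; such forms are sought in \cite[Section~12.1]{AHL}.

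\begin{Theorem}\label{thm:equiv}
The following are equivalent.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] $D$ is $A_n$, $B_n$, $C_n$, $D_n$ or $G_2$.
\item[$(b)$] The cohomology of $\M_D$ is mixed Tate.
\item[$(c)$] For large primes $p$, the number $\#\M_D(\F_p)$ is a quasi-polynomial in $p$.
\item[$(d)$] $\M_D$ has genus zero.
\end{enumerate}
\end{Theorem}

\para{1.4.} Theorem~\ref{thm:main}(2) does not follow formally from Theorem~\ref{thm:equiv}. A single integral involves one form and one cycle, and it may see only a small part of the cohomology. The same difficulty is familiar for Feynman integrals \cite{BB,BDoryn,BS}.

We overcome it by considering all orders in $\alpha'$ at once. The resulting cohomology is a module over $\C[[s]]$, and we prove (Theorem~\ref{thm:simple}) that it has no Hodge submodule of intermediate rank. Such a submodule would force an integral of closed string type to vanish identically, and we exclude this by stationary phase. The $u$-equations enter because they determine $|1-u_\gamma|$ from the absolute values $|u_\omega|$. A positivity argument (Proposition~\ref{prop:cut}) then shows that the contribution of $\Sigma$ cannot cancel.

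\para{1.5.} Motivic lifts of the expansion coefficients of string integrals and Lauricella functions are due to Brown and Dupont \cite{BDstring,BDLaur}, and we follow their point of view. A general theory for algebraic Mellin transforms has been announced by Brown, Dupont, Fres\'an and Tapu\v skovi\'c. The vanishing theorem that we use is due to Gabber and Loeser \cite{GL}. The Hodge-theoretic meaning of closed string integrals is developed in \cite{BDstring}.

Coordinates on $\M_{D_n}$ closely related to those of Section~7.2 appear in \cite{HWZZ}, along with conjectural point counts for $n\leq10$. Explicit alphabets in exceptional types appear in \cite{HWZZ,ZW}. Point counts are used to study the genus of other configuration spaces in \cite{KL}.

\section{Background on cluster configuration spaces}

In this section we collect the facts about $\M_D$ that we need, and we write down some $F$-polynomials.

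\para{2.1.} Fix any orientation of $D$. By \cite[Theorems~3.3 and~4.3]{AHL}, the variety $\M_D$ is smooth and irreducible. It is the complement of the zero sets of the $F$-polynomials in the torus with coordinates $y_1,\dots,y_n$. We call the $y_j$ and the non-constant $F$-polynomials the \emph{letters}. The letters and the $u_\gamma$ are related by an invertible monomial transformation \cite[Proposition~4.6]{AHL}.

Each $1+y_j$ is an $F$-polynomial. So is each $F$-polynomial of a subdiagram, since it is obtained by mutating only inside that subdiagram.

The positive part is $\{y_j>0\}$, and $\Omega=\dlog y_1\wedge\dots\wedge\dlog y_n$. The solutions of \eqref{eq:u} in $\C^\Pi$ form a smooth variety. In it the divisors $u_\gamma=0$ have simple normal crossings, and $\Omega$ has logarithmic poles along them. The closure of $\M_{D,>0}$ is a compact manifold with corners, with one facet on each of these divisors \cite[Theorem~3.3 and Section~8]{AHL}.

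\para{2.2.} Suppose that $D$ is simply-laced, and consists of a central vertex and three arms, of which one may be empty. The $F$-polynomials are the polynomials $\sum_e\chi(\operatorname{Gr}_e(M))\,y^e$, where $M$ runs over the indecomposable representations of a quiver with underlying graph $D$ \cite{CC,DWZ}. We choose the orientation for which all arrows of this quiver point towards the center.

Let $y$ be the variable at the center. If the first arm has variables $y_1,y_2,\dots$, numbered outwards, put
\begin{gather*}
a_0=1,\qquad a_i=1+y_1+y_1y_2+\dots+y_1y_2\cdots y_i .
\end{gather*}
Define $b_j$ and $c_k$ in the same way from the other two arms. These functions and $y$ are coordinates on the torus. They identify it with the set where $y$ and all differences $a_i-a_{i-1}$, $b_j-b_{j-1}$, $c_k-c_{k-1}$ are nonzero.

\begin{Lemma}\label{lem:letters}\
\begin{enumerate}\itemsep=0pt
\item[$1.$] The letters of the first arm generate the same multiplicative group as the $a_i$ and the $a_{i'}-a_i$ for $i<i'$. The same holds for the other arms.
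\item[$2.$] The indecomposables of dimension $1$ at the center have $F$-polynomials $1+ya_ib_jc_k$.
\item[$3.$] For $i<i'$, $j<j'$ and $k<k'$, the following is an $F$-polynomial:
\begin{gather}\label{eq:Phi}
1+y\big(a_{i'}b_jc_k+a_ib_{j'}c_k+a_ib_jc_{k'}-a_ib_jc_k\big)+y^2a_ia_{i'}b_jb_{j'}c_kc_{k'}.
\end{gather}
\end{enumerate}
In type $D_n$ there are no other $F$-polynomials.
\end{Lemma}

\begin{proof}
We have $y_1\cdots y_i=a_i-a_{i-1}$. The interval $[1,i]$ of the first arm has $F$-polynomial $a_i$. For $i\geq1$, the interval $[i+1,i']$ has $F$-polynomial $(a_{i'}-a_{i-1})/(a_i-a_{i-1})$. This gives~(1).

In an indecomposable that is nonzero at the center, all arrows are injective. A nonzero subrepresentation is therefore nonzero at the center, which gives~(2).

For~(3), put $\C^2$ at the center and choose three distinct lines in it, one for each arm. On the first arm put $\C^2$ at the vertices $1,\dots,i$, the chosen line at $i+1,\dots,i'$, and zero afterwards. Do the same on the other arms. This representation has only scalar endomorphisms, so it is indecomposable. We sort its subrepresentations by the subspace at the center. The zero subspace contributes $1$, and $\C^2$ contributes the last term of \eqref{eq:Phi}. The three chosen lines contribute the three positive terms in the bracket. The other lines form a set of Euler characteristic $-1$, and each contributes $ya_ib_jc_k$.

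In type $D_n$ we have listed $\binom{n-2}2+2+4(n-2)+\binom{n-2}2=n(n-1)$ indecomposables, which is all of them.
\end{proof}

The $F$-polynomials of a multiply-laced diagram are obtained by folding \cite[Proposition~2.6]{AHL}. In our coordinates, we pass from $E_6$ to $F_4$ by setting $a_i=b_i$ on the two long arms, and from $D_n$ to $B_{n-1}$ by setting $b_1=c_1$. We pass from $D_4$ to $G_2$ by setting $a_1=b_1=c_1$, and from $A_3$ to $C_2$ by setting $a_1=b_1$.

\para{2.3.} Let $\widehat\M_D\to\M_D(\C)$ be the $\Z^\Pi$-covering on which all $\log u_\gamma$ are single-valued, and let $z_\gamma$ be the generators of the deck group. We regularize $\M_{D,>0}$ in the usual way \cite[Section~3.2]{AK}. For each face $F\subset\Pi$, including $F=\varnothing$, take the slightly truncated face times the small circles $|u_\gamma|=\varepsilon$ for $\gamma\in F$, with coefficient $\prod_{\gamma\notin F}(z_\gamma-1)$. The sum is a compact $n$-cycle $\Gamma$ on $\widehat\M_D$. Letting $\varepsilon\to0$ for $\operatorname{Re}s_\gamma>0$ gives
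\begin{gather}\label{eq:Gamma}
J(s)=\int_\Gamma u^s\,\Omega .
\end{gather}
Thus $J$ is entire. It is not identically zero, because $\I_D(s)>0$ for positive $s$.

\section{The amplitude as a period}

In this section we attach mixed Hodge structures to the coefficients $J_\nu$.

\para{3.1.} Let $\G$ be the group of tensor automorphisms of the functor $V\mapsto V_\C$ on the category of rational mixed Hodge structures. A \emph{matrix coefficient} of $V$ is a function $g\mapsto\phi(gv)$ on $\G$, where $v\in V_\C$ and $\phi\in V_\C^\vee$. We call $V$ \emph{mixed Tate} if its Hodge numbers $h^{p,q}$ vanish for $p\neq q$. A function on $\G$ is \emph{mixed Tate} if it is a matrix coefficient of such a $V$.

Deligne's splitting $V_\C=\bigoplus I^{p,q}$ is functorial, is compatible with tensor products, and satisfies $I^{p,q}\subset F^p$. So $\G$ contains elements $\mu(x)$, for $x\in\C^*$, acting on $I^{p,q}$ by $x^p$. It also contains an element $g_0$ acting on $I^{p,q}$ by $2^{p-q}$. The element $g_0$ acts trivially on all mixed Tate Hodge structures.

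\para{3.2.} Let $Y$ be a complex variety and let $u=(u_1,\dots,u_r)$ be units on $Y$. Put $R=\C[[s_1,\dots,s_r]]$, with maximal ideal $\m$ and fraction field $K$. Let $\LL_k$ be the trivial bundle with fiber $R/\m^{k+1}$ and connection
\begin{gather*}
\nabla={\rm d}+\sum_js_j\dlog u_j .
\end{gather*}
Its rational structure is spanned by the horizontal sections $(2\pi is)^\nu u^{-s}$. We let $F^{-p}$ consist of the polynomials of degree at most $p$, and we put $W_{-2p}=\m^p$. Then $\LL_k$ is the pullback of the logarithm sheaf of the torus, an admissible variation of mixed Hodge structure whose graded pieces are sums of copies of $\Q(j)$. Its cohomology groups, with or without compact supports, carry mixed Hodge structures. These are compatible with the usual exact sequences and with cup products \cite{Saito}.

For a form $\beta(s)$ with values in $\LL_k$, let $\bar\beta(s)$ be obtained by conjugating the coefficient of each $s^\nu$. Complex conjugation with respect to the rational structure is then
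\begin{gather}\label{eq:conj}
\beta(s)\longmapsto|u|^{-2s}\,\bar\beta(-s).
\end{gather}

We put
\begin{gather*}
H^i(Y,u)=\varprojlim_kH^i(Y,\LL_k)_\C,\qquad H^i_c(Y,u)=\varprojlim_kH^i_c(Y,\LL_k)_\C .
\end{gather*}
These are computed by finite complexes of free $R$-modules of finite rank, so they are finitely generated. Tensoring with $K$ gives the cohomology of a rank one local system $L$ of $K$-vector spaces. The group $\G$ acts on these modules. Multiplication by $2\pi is_j$ is a morphism of type $(-1,-1)$, so the action is semilinear with respect to a rescaling of $s$. An element that is trivial on $\Q(1)$ acts $R$-linearly. An invertible monomial change of the units amounts to a linear change of $s$.

\para{3.3.} We recall two vanishing theorems.

\begin{Lemma}\label{lem:vanish}\
\begin{enumerate}\itemsep=0pt
\item[$1.$] If $u\colon Y\to(\C^*)^r$ is a closed embedding, then $H^i_c(Y,L)\to H^i(Y,L)$ is an isomorphism for all $i$, and both sides vanish for $i>\dim Y$.
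\item[$2.$] If $Y$ is affine of pure dimension $d$ and is locally a set-theoretic complete intersection, then $H^i_c(Y,L)=0$ and $H^i_c(Y,\Q)=0$ for $i<d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part~(1) is a case of generic vanishing \cite{GL}. We prove the isomorphism for every proper map $u$. If $Y$ is smooth, take a normal crossing compactification. By properness, some $u_j$ has a zero or a pole along each boundary divisor. So $L$ has non-trivial monodromy around each of them, and the claim follows. The general case follows by resolution of singularities and induction on the dimension. The vanishing holds because $Y$ is affine.

Part~(2) is Artin vanishing, since a local system on $Y$ shifted by $d$ is perverse \cite[Sections~5.1 and~5.2]{Dimca}.
\end{proof}

\para{3.4.} Now take $Y=\M_D$ and $u=(u_\gamma)_{\gamma\in\Pi}$, and write
\begin{gather*}
H:=H^n(\M_D,u).
\end{gather*}
The form $\Omega$ defines an element of $H$. The cycle $\Gamma$ defines an $R$-linear map $\Gamma\colon H\to R$, sending the class of $\alpha$ to $\int_\Gamma u^s\alpha$.

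\begin{Definition}
The \emph{Hodge lifts} $J_\nu^\h$ are the functions on $\G$ given by
\begin{gather*}
\Gamma(g\Omega)=\sum_\nu J^\h_\nu(g)\,(2\pi is)^\nu .
\end{gather*}
\end{Definition}

Thus $J_\nu^\h$ is a matrix coefficient of $H^n(\M_D,\LL_k)$ for any $k\geq|\nu|$, and $J_\nu^\h(1)=J_\nu$ by \eqref{eq:Gamma}. Since $\LL_k$ is a symmetric power of a Kummer extension, $H^n(\M_D,\LL_k)$ is the realization of a motive over $\Q$. The function $J_\nu^\h$ is the Hodge realization of the corresponding motivic period \cite{BrownNotes,HM}.

\section{Simplicity of the twisted cohomology}

In this section we show that the single integral $\I_D$ controls all of $H\otimes_RK$.

\para{4.1.} We begin with the statements.

\begin{Theorem}\label{thm:simple}
Every $\G$-stable $R$-submodule of $H$ has rank $0$ or has the same rank as $H$.
\end{Theorem}

For a class $\CC$ of mixed Hodge structures containing $\Q(1)$, let $\G_\CC\subset\G$ be the normal subgroup of elements that act trivially on all members of $\CC$.

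\begin{Corollary}\label{cor:simple}
Suppose that every $J_\nu^\h$ is a matrix coefficient of a member of $\CC$. Then $\G_\CC$ acts trivially on $H\otimes_RK$.
\end{Corollary}

\begin{proof}
Let $N=\{v\in H\mid\Gamma(gv)=0\text{ for all }g\in\G\}$. This is a $\G$-stable submodule. It does not have full rank, since $\Gamma(\Omega)=J\neq0$. By Theorem~\ref{thm:simple}, it is torsion.

For $g'\in\G_\CC$ we have $J^\h_\nu(gg')=J^\h_\nu(g)$ for all $g$ and $\nu$, so $g'\Omega-\Omega\in N$. Let $N'$ consist of the elements of $H$ that are fixed by $\G_\CC$ modulo torsion. It is a submodule because $\G_\CC$ acts $R$-linearly, and it is $\G$-stable because $\G_\CC$ is normal. It contains the non-torsion element $\Omega$. By Theorem~\ref{thm:simple}, it has full rank.
\end{proof}

The proof of Theorem~\ref{thm:simple} occupies the rest of this section. Write $U=\M_D(\C)$ and $r=|\Pi|$. Suppose that $N\subset H$ is $\G$-stable and that $0<\rank N<\rank H$.

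\para{4.2. Two orthogonal classes.} Let $H'=H^n_c(U,u^{-1})$. Cup product gives an $R$-bilinear pairing $\langle\,,\rangle\colon H\times H'\to R$. It is compatible with Hodge structures, and it is perfect over $K$ by Poincar\'e duality. So the annihilator $N^\perp\subset H'$ is a $\G$-stable submodule of positive rank, and so is its complex conjugate.

We claim that a $\G$-stable submodule $M$ of $H$ or $H'$ of positive rank contains a non-torsion element that lies in $F^p$ for some $p$. Here $F^p$ denotes the inverse limit of the Hodge filtrations. Every submodule is finitely generated, and hence closed in the inverse limit topology. The image of $M$ at each finite level is stable under $\mu(\C^*)$. Therefore each element of $M$ is a convergent sum of $\mu$-eigenvectors that belong to $M$. The torsion submodule is closed, so some eigenvector in $M$ is not torsion. This proves the claim.

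We apply the claim to $N$ and to the conjugate of $N^\perp$. We obtain non-torsion elements
\begin{gather}\label{eq:vw}
v\in F^pH,\qquad w\in F^qH',\qquad\text{with}\quad\langle v,\bar w\rangle=0 .
\end{gather}

\para{4.3. A closed string integral.} Let $X$ be a smooth projective compactification of $U$ with simple normal crossing boundary $\Delta$. The canonical extension of $\LL_k$ is the trivial bundle on $X$. For $k\geq n-p$, the space $F^pH^n(U,\LL_k)$ is the image of the hypercohomology of the complex
\begin{gather}\label{eq:Fp}
\Big(\Omega^j_X(\log\Delta)\otimes\C[s]_{\leq j-p},\ \nabla\Big)_{0\leq j\leq n}.
\end{gather}
For compact supports the same holds after twisting by $\mathcal O_X(-\Delta)$; see \cite[Section~3.11]{Saito}. The complex \eqref{eq:Fp} does not depend on $k$, and its hypercohomology is finite-dimensional. It therefore surjects onto the inverse limit.

Using the Dolbeault resolution, we can thus represent $v$ by a smooth $\nabla$-closed $n$-form $\alpha(s)$ that is \emph{polynomial} in $s$ and has logarithmic poles along $\Delta$. Replacing $u$ by $u^{-1}$ replaces $s$ by $-s$ in $\nabla$. So we can represent $w$ by $\beta(-s)$, where $\beta(s)$ is $\nabla$-closed, is polynomial in $s$, and lies in the Dolbeault resolution of $\Omega_X^\bullet(\log\Delta)(-\Delta)$. In particular $\beta$ is smooth on $X$. Put
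\begin{gather*}
S(s)=\int_U|u|^{2s}\,\alpha(s)\wedge\bar\beta(s).
\end{gather*}
If $\Delta=\{x_1\cdots x_l=0\}$ in local coordinates, then $\alpha\wedge\bar\beta$ is $O(|x_1\cdots x_l|^{-1})$ times a volume form. So $S(s)$ converges absolutely, and is holomorphic, when $\operatorname{Re}s$ is small.

\begin{Lemma}\label{lem:S}
We have $S(s)=0$ for $s\in i\R^r$.
\end{Lemma}

\begin{proof}
It suffices to show that the Taylor series of $S$ at $0$ is $\langle v,\bar w\rangle$. We work modulo $\m^{k+1}$. Compactly supported forms on $U$ and the twisted logarithmic complex both compute $H_c^*(U,\LL_k)$. Hence $\beta=\beta_c+\nabla\eta$, where $\beta_c$ has compact support and $\eta$ lies in the twisted complex. By \eqref{eq:conj}, applied to the units $u^{-1}$, we have
\begin{gather*}
\langle v,\bar w\rangle=\int_U|u|^{2s}\alpha\wedge\bar\beta_c .
\end{gather*}
The difference from $S$ is, up to sign, the integral of ${\rm d}(|u|^{2s}\alpha\wedge\bar\eta)$. In a frame of logarithmic forms and their conjugates, the coefficients of $|u|^{2s}\alpha\wedge\bar\eta$ are bounded by $|x_1\cdots x_l|$ times powers of logarithms. So this integral vanishes by Stokes' theorem.
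\end{proof}

Let $\rho\colon U\to\R^r$ be the map $\rho=(\log|u_\gamma|^2)_\gamma$. It is proper, since $U$ is closed in the torus. For a form $\Theta=\sum s^\nu\Theta_\nu$ that is polynomial in $s$, and a function $\varphi\in C^\infty_c(\R^r)$, put
\begin{gather*}
\varphi*\Theta=\sum_\nu\big((\partial^\nu\varphi)\circ\rho\big)\,\Theta_\nu .
\end{gather*}
The coefficients of $\alpha\wedge\bar\beta$ are integrable. So Lemma~\ref{lem:S} and Fourier inversion give $\int_U\varphi*(\alpha\wedge\bar\beta)=0$ for all $\varphi$. We also have ${\rm d}(\varphi*\Theta)=\varphi*({\rm d}\Theta+s\cdot{\rm d}\rho\wedge\Theta)$. Hence this integral does not change when we alter $\alpha$ or $\beta$ by $\nabla$ of any smooth form on $U$ that is polynomial in $s$.

Since $U$ is Stein, such alterations turn $\alpha$ and $\beta$ into holomorphic $n$-forms $\omega$ and $\omega'$, polynomial in $s$. Thus
\begin{gather}\label{eq:zero}
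\int_U\varphi*\big(\omega\wedge\overline{\omega'}\big)=0\qquad\text{for all }\varphi\in C^\infty_c(\R^r).
\end{gather}
We have $\omega\neq0$ because $v\neq0$. We have $\omega'\neq0$ because, by Lemma~\ref{lem:vanish}(1), the non-torsion class $w$ has nonzero image in $H^n(U,u^{-1})$.

\para{4.4. Stationary phase.} Choose $\omega$ and $\omega'$ so that their degrees $d$ and $d'$ in $s$ are as small as possible. Let $\omega_d$ and $\omega'_{d'}$ be their leading parts. Put $\vartheta=\sum s_\gamma\dlog u_\gamma$, and consider the conormal bundle
\begin{gather*}
\mathcal N=\{(x,s)\in U\times\C^r\mid\vartheta\text{ vanishes at }x\},
\end{gather*}
a connected complex manifold.

The leading part $\omega_d$ does not vanish identically on $\mathcal N$. This is clear if $d=0$. Suppose that it does vanish and $d>0$. The $n$ components of $\vartheta$ are independent linear forms in $s$ at every point, and $U$ is Stein. So $\omega_d=\vartheta\wedge\eta$ for a holomorphic $\eta$ of degree $d-1$ in $s$. Then $\omega-\nabla\eta$ has smaller degree, a contradiction. The same argument applies to $\omega'_{d'}$.

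For $(x,s)\in\mathcal N$, the function $s\cdot\log u$ has a critical point at $x$. Its Hessian determinant does not vanish identically on $\mathcal N$. Indeed, $\sum_j(\log y_j-2\log(1+y_j))$ is a function of this kind, and it has a non-degenerate critical point at $y=(1,\dots,1)$.

The points of $\mathcal N$ with $x\in\M_{D,>0}$ and $s$ real form a totally real submanifold of maximal dimension. We can therefore choose such a point $(x_0,s_0)$ at which $\omega_d$, $\omega'_{d'}$ and the Hessian determinant are all nonzero.

We claim that $\rho^{-1}(\rho(x_0))=\{x_0\}$. Suppose that $|u_\gamma(x)|=u_\gamma(x_0)$ for all $\gamma$. The $u$-equations \eqref{eq:u} give $|1-u_\gamma(x)|=1-u_\gamma(x_0)$. Hence $|u_\gamma(x)|+|1-u_\gamma(x)|=1$, which forces $u_\gamma(x)\in[0,1]$. So $x=x_0$, as claimed.

Let $\psi\in C_c^\infty(\R^r)$ be equal to $1$ at $\rho(x_0)$, and put $\varphi(\xi)=\psi(\xi)e^{i\lambda s_0\cdot\xi}$. If the support of $\psi$ is small, then by properness $\psi\circ\rho$ is supported in a small neighborhood of $x_0$. There the phase $s_0\cdot\rho=2\operatorname{Re}(s_0\cdot\log u)$ has the single non-degenerate critical point $x_0$. The integrand of \eqref{eq:zero} is $e^{i\lambda s_0\cdot\rho}$ times a polynomial in $\lambda$, with leading term
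\begin{gather*}
(i\lambda)^{d+d'}(\psi\circ\rho)\;\omega_d(s_0)\wedge\overline{\omega'_{d'}(s_0)} .
\end{gather*}
This term is nonzero at $x_0$. By stationary phase, the absolute value of the integral is asymptotic to a positive multiple of $\lambda^{d+d'-n}$ as $\lambda\to\infty$. This contradicts \eqref{eq:zero}, and Theorem~\ref{thm:simple} is proved.\hfill$\square$

\section{Cuts}

In this section we show that complete intersections of $F$-polynomials always contribute to $H$.

\para{5.1.} Fix $g\in\G$ acting trivially on $\Q(1)$. For a variety $Y$ with units $u$, define
\begin{gather*}
P_g(Y,u)=\prod_i\det\big(1-tg\mid H^i_c(Y,u)\otimes_RK\big)^{(-1)^i}.
\end{gather*}
By Lemma~\ref{lem:alg}, each factor is a polynomial with coefficients in $R$, or the inverse of one. For $Z\subset Y$ closed, the long exact sequence gives
\begin{gather}\label{eq:add}
P_g(Y,u)=P_g(Z,u)\,P_g(Y\setminus Z,u).
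\end{gather}
Let $u'$ be obtained by omitting $u_r$, and let $\LL'_k$ be its logarithm sheaf. Multiplication by $2\pi is_r$ gives exact sequences $0\to\LL_{k-1}(1)\to\LL_k\to\LL_k'\to0$. Taking cohomology, passing to the limit, and applying Lemma~\ref{lem:alg}, we obtain
\begin{gather}\label{eq:spec}
P_g(Y,u')=P_g(Y,u)\big|_{s_r=0}.
\end{gather}

We say that $(Y,u)$ is \emph{$g$-unipotent} if $P_g(Y,u)$ is a power of $1-t$. By \eqref{eq:spec}, this property is preserved when units are omitted.

\para{5.2.} We now define the subvarieties that we will use.

\begin{Definition}
Let $h=(h_1,\dots,h_l)$ and $f_1,\dots,f_e$ be distinct $F$-polynomials of type $D$. Suppose that for $0\leq j\leq e$, the variety
\begin{gather*}
Z_j=\{y\in(\C^*)^n\mid h_1\cdots h_l\neq0,\ f_1=\dots=f_j=0\}
\end{gather*}
is non-empty of pure dimension $n-j$. Then we call $Z=Z_e$ a \emph{cut} of $\M_D$. We equip it with the units $(y,h)$.
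\end{Definition}

A cut for a subdiagram $D'\subset D$ gives an isomorphic cut for $D$: we first impose $1+y_j=0$ for all vertices $j\notin D'$.

\begin{Proposition}\label{prop:cut}
If $(\M_D,u)$ is $g$-unipotent, then so is every cut.
\end{Proposition}

\begin{proof}
Put $Y_j=Z_j\cap\{f_{j+1}\cdots f_e\neq0\}$ and $v_j=(y,h,f_{j+1},\dots,f_e)$. For $j\geq1$, put
\begin{gather*}
Y_j'=Z_{j-1}\cap\{f_{j+1}\cdots f_e\neq0\}=Y_{j-1}\sqcup Y_j .
\end{gather*}
The units $v_j$ embed $Y_j$ and $Y_j'$ as closed subvarieties of a torus. Write $Q(Y,v)=P_g(Y,v)^{(-1)^{\dim Y}}$. By Lemma~\ref{lem:vanish}, the $L$-cohomology of $(Y_j,v_j)$ and of $(Y_j',v_j)$ lies in the middle degree. So $Q(Y_j,v_j)$ and $Q(Y'_j,v_j)$ are polynomials in $t$. We show by induction on $j$ that $(Y_j,v_j)$ is $g$-unipotent.

The set $B=Y_0\setminus\M_D$ is closed of dimension less than $n$. For the units $v_0$, Lemma~\ref{lem:vanish} gives $H^i_c(B,L)=0$ for $i\geq n$, and $H^i_c(\M_D,L)=0$ for $i<n$. It follows that $H_c^*(\M_D,L)$ lies in degree $n$ and surjects onto $H^n_c(Y_0,L)$. Thus $Q(Y_0,v_0)$ divides the polynomial $Q(\M_D,v_0)$. The latter is a power of $1-t$, because $v_0$ is a subset of the letters. This is the case $j=0$.

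For $j\geq1$, equation \eqref{eq:add} gives
\begin{gather*}
Q(Y_{j-1},v_j)=Q(Y'_j,v_j)\,Q(Y_j,v_j).
\end{gather*}
The left side is a power of $1-t$ by induction and \eqref{eq:spec}. Both factors on the right are polynomials with constant term $1$, so each is a power of $1-t$.
\end{proof}

\begin{Corollary}\label{cor:cut}
Suppose that $\M_D$ has an irreducible cut $Z$ of dimension $d\geq1$, and that a smooth projective model of $Z$ has geometric genus $p_g>0$. Then $(\M_D,u)$ is not $g_0$-unipotent, and the Hodge type $(d,0)$ occurs in $H^n_c(\M_D)$.
\end{Corollary}

\begin{proof}
The compactly supported cohomology of a variety of dimension $d'$ has Hodge types $(p,q)$ with $0\leq p,q\leq d'$. In degrees above $d'$, we moreover have $p,q\geq1$. It follows that the type $(d,0)$ occurs in $H^*_c(Z)$ only in degree $d$, with multiplicity $p_g$. It is the only type with $p-q=d$. After omitting all units, $P_{g_0}(Z)$ therefore contains the factor $(1-2^dt)^{\pm p_g}$. The first claim now follows from Proposition~\ref{prop:cut}.

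For the second claim we use constant coefficients. By Lemma~\ref{lem:vanish}(2) for $Y'_j$, the boundary map $H^{n-j}_c(Y_j)\to H_c^{n-j+1}(Y_{j-1})$ is injective. So $H^d_c(Z)$ embeds in $H^n_c(Y_0)$. The cokernel of $H^n_c(\M_D)\to H^n_c(Y_0)$ embeds in $H^n_c(B)$, which has no type $(d,0)$.
\end{proof}

\para{5.3. Proof of Theorem~\ref{thm:main}(3).} A connected Dynkin diagram that is not of type $A$ contains $C_2=B_2$, $G_2$ or $D_4$. Write $a=a_1$, $b=b_1$, $c=c_1$. In types $C_2$ and $G_2$, we take the $F$-polynomials $1+y$ and $1+ya^2$. In type $D_4$, we take $1+y$, $1+yab$, $1+yac$ and $1+ybc$. Since $a\neq1$ on the torus, in each case we obtain a cut $Z$ that consists of one point, with $a=-1$. At this point the unit $y_1=a-1$ equals $-2$.

Let $\CC$ consist of the Hodge realizations of mixed Tate motives over $\Z$. Suppose that every $J_\nu^\h$ is a matrix coefficient of a member of $\CC$, and let $g\in\G_\CC$. By Corollary~\ref{cor:simple} and Lemma~\ref{lem:vanish}, the pair $(\M_D,u)$ is $g$-unipotent. By Proposition~\ref{prop:cut}, so is $Z$. The module $H^0_c(Z,y)$ is free of rank one, so $g$ acts trivially on it. Hence $\G_\CC$ acts trivially on its quotient, the Kummer extension of $\Q(0)$ by $\Q(1)$ with period $\log(-2)$.

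The class $\CC$ is closed under sums, tensor products, duals and subquotients \cite[Proposition~2.14]{DG}. By Tannakian duality, this Kummer extension belongs to $\CC$. Extensions of $\Q(0)$ by $\Q(1)$ over $\Z$ are classified by $\Z^\times\otimes\Q=0$, so it splits. But $\log(-2)\notin2\pi i\,\Q$, a contradiction.\hfill$\square$

\section{The exceptional types}

In this section we construct cuts of positive genus in types $E_6$ and $F_4$.

\para{6.1. Type $\boldsymbol{E_6}$.} The coordinates are $y$, $a=a_1$, $a_2$, $b=b_1$, $b_2$ and $c=c_1$. We invert the $F$-polynomials $a$, $a_2$, $b$, $b_2$, $c$ and $1+yabc$. By Lemma~\ref{lem:letters}, the following are also $F$-polynomials:
\begin{align*}
f_1&=1+y,\\
f_2&=1+y(ab+b_2+bc-b)+y^2abb_2c,\\
f_3&=1+y(ab+a_2+ac-a)+y^2aba_2c,\\
f_4&=1+ya_2b_2c .
\end{align*}

\begin{Proposition}\label{prop:E6}
These data define a cut of $\M_{E_6}$, isomorphic to a dense open subset of the irreducible surface $\Sigma$ of \eqref{eq:K3}.
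\end{Proposition}

\begin{proof}
Put $m=ab$. The equation $f_1=0$ gives $y=-1$, so $1-mc$ is invertible. The equations $f_2=0$ and $f_3=0$ then each eliminate one variable:
\begin{gather}\label{eq:elim}
b_2=\frac{1-m-b(c-1)}{1-mc},\qquad a_2=\frac{1-m-a(c-1)}{1-mc}.
\end{gather}
The last equation is $a_2b_2c=1$. We have the identity
\begin{gather*}
c\big(1-m-a(c-1)\big)\big(1-m-b(c-1)\big)-(1-mc)^2=(c-1)\,\Psi,
\end{gather*}
where
\begin{gather}\label{eq:Psi}
\Psi=mc^2-\big(m(1+m)+(1-m)(a+b)\big)c+1 .
\end{gather}
Since $c\neq1$ on the torus, the last equation becomes $\Psi=0$. Dividing by $abc$ gives \eqref{eq:K3}.

On the line $a=b$, the discriminant of $\Psi$ with respect to $c$ is
\begin{gather}\label{eq:disc}
a^2\big(a^3-2a^2+a+2\big)^2-4a^2=a^3(a-1)^2(a+1)\big(a^2-3a+4\big).
\end{gather}
This is not a square, and $\Psi$ has constant term $1$. So $\Sigma$ is irreducible, and it has degree two over the $(a,b)$-plane.

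It remains to check that the open conditions do not remove all of $\Sigma$. By \eqref{eq:elim}, we have $a_2=a$ only if $(1-m)(1-ac)=0$, and similarly for $b_2=b$. The other excluded loci are $a=1$, $b=1$, $c=1$ and $mc=1$. On each of these loci, either $(a,b)$ lies on a curve or $c$ is a rational function of $(a,b)$. So none of them contains $\Sigma$.
\end{proof}

\begin{Proposition}\label{prop:K3}
The surface $\Sigma$ is birational to a K3 surface with Picard number $20$ and discriminant $-7$.
\end{Proposition}

\begin{proof}
Put $x_1=1/c$ and $x_2=(m-1)a$. The equation $\Psi=0$ becomes
\begin{gather*}
x_1+\frac{A_1}{x_1}+x_2+\frac{A_2}{x_2}=A_0,\qquad A_1=m,\quad A_2=m(m-1)^2,\quad A_0=m(m+1).
\end{gather*}
Put $\xi=-4x_1x_2$ and eliminate $x_2$. We get a quadratic equation in $x_1$, with discriminant
\begin{gather*}
A_0^2-4A_1-4A_2+\xi+16A_1A_2/\xi .
\end{gather*}
Therefore $\Sigma$ is birational to the elliptic surface
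\begin{gather}\label{eq:W}
\eta^2=\xi\big(\xi^2+\theta(\theta+8)\xi+16\theta^2\big),\qquad\theta=m(m-1),
\end{gather}
over the $m$-line. Its discriminant is $2^{12}\theta^7(\theta+16)$. The singular fibers have type $I_1^*$ at $m=0$ and $m=1$, type $I_8$ at $m=\infty$, and type $I_1$ at the two roots of $m^2-m+16$. Their Euler numbers add up to $24$, so the minimal model is a K3 surface.

We compute the discriminant with Shioda's height formula \cite[Chapter~6]{SS}. The section $(\xi,\eta)=(-4\theta,4\theta^2)$ has order $4$. The section
\begin{gather*}
(\xi,\eta)=\big(4(1-m),\ 4(1-m)^2(2-m)\big)
\end{gather*}
is disjoint from the zero section. At $m=0$ it meets the identity component. At $m=1$ it meets a far component, since $\xi/\theta$ tends to the double root $-4$ of the reduced cubic. At $m=\infty$ the function $\xi/m^4$ vanishes to order $3$, so it meets the component $\pm3$ of $I_8$. Its height is thus $4-\frac54-\frac{15}8=\frac78$.

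These two sections, the zero section and the fiber components span a lattice of rank $2+5+5+7+1=20$ and discriminant
\begin{gather*}
-\frac{4\cdot4\cdot8\cdot\frac78}{4^2}=-7 .
\end{gather*}
Since $7$ is squarefree, this is the whole N\'eron--Severi lattice.
\end{proof}

By \cite{SI}, there is only one complex K3 surface with these invariants. It is therefore the surface of \cite{BS}.

\para{6.2. Type $\boldsymbol{F_4}$.} We fold by setting $a=b$ and $a_2=b_2$. Then $f_2=f_3$. The proof of Proposition~\ref{prop:E6} shows that $f_1$, $f_2$, $f_4$ define a cut of $\M_{F_4}$. It is a dense open subset of the irreducible curve $\Sigma\cap\{a=b\}$. By \eqref{eq:disc}, with $x=1/a$, this curve is birational to
\begin{gather*}
\eta^2=(1+x)\big(1-3x+4x^2\big)=4x^3+x^2-2x+1,
\end{gather*}
which has genus one. Putting $\eta=2z+x+1$ gives the equation $z^2+xz+z=x^3-x$ of $X_1(14)$.

\para{6.3. Proof of Theorem~\ref{thm:main}(2).} The diagrams $E_7$ and $E_8$ contain $E_6$. So in all four types, $\M_D$ has a cut of positive geometric genus. By Corollary~\ref{cor:cut}, the pair $(\M_D,u)$ is not $g_0$-unipotent.

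Suppose that every $J_\nu^\h$ is mixed Tate. By Corollary~\ref{cor:simple}, the element $g_0$ acts trivially on $H\otimes_RK$. By Lemma~\ref{lem:vanish}, this space is all of $H^*_c(\M_D,L)$. So $(\M_D,u)$ is $g_0$-unipotent, a contradiction.\hfill$\square$

\section{The classical types and $\boldsymbol{G_2}$}

In this section we prove Theorem~\ref{thm:main}(1), and we then deduce Theorem~\ref{thm:equiv}.

\para{7.1.} A \emph{tower} is a variety $Y=Y_n$ over $\bQ$ with maps $Y_n\to\dots\to Y_1\to Y_0$ of the following kind. The variety $Y_0$ is a point. The variety $Y_j\subset Y_{j-1}\times\mathbb A^1$ is the complement of finitely many pairwise disjoint graphs of regular functions on $Y_{j-1}$.

\begin{Proposition}\label{prop:classical}
Let $D$ be $A_n$, $B_n$, $C_n$, $D_n$ or $G_2$. Then $H^*(\M_D)$ is mixed Tate, and $\#\M_D(\F_p)$ is a quasi-polynomial for large $p$. Some non-empty open subset of $\M_D$ has a finite \'etale cover that is a tower.
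\end{Proposition}

By Poincar\'e duality it suffices to show that $H^*_c(\M_D)$ is mixed Tate, and this can be checked on the pieces of a stratification. We go through the types.

\para{7.2. Proof of Proposition~\ref{prop:classical}.}

\medskip\noindent{\bf 7.2.1. Types $\boldsymbol A$, $\boldsymbol B$, $\boldsymbol C$.} We use \cite[Sections~7.2--7.4]{AHL}, where the point counts are computed. The space $\M_{A_n}=\M_{0,n+3}$ is a hyperplane arrangement complement and a tower. The space $\M_{C_n}$ is the quotient by a free involution of the complement of the hyperplanes $z_j=0,\pm1,\pm z_i$. This complement is also a tower.

The space $\M_{B_n}$ is the complement of the Shi arrangement $z_j-z_i\in\{0,1\}$ for $0\leq i<j\leq n$, where $z_0=0$. We get a tower by removing all hyperplanes $z_j=z_i+k$ with $i<j$, $k\in\Z$ and $|k|\leq2^{n-j}$. In all three cases the cohomology is mixed Tate.

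\medskip\noindent{\bf 7.2.2. Type $\boldsymbol{D_n}$.} Put $w_i=ya_i$ for $0\leq i\leq n-3$, and write $b=b_1$, $c=c_1$. By Lemma~\ref{lem:letters}, the space $\M_{D_n}$ is given by
\begin{gather*}
b,c\neq0,1,\qquad w_i\neq0,\,-1,\,-\frac1b,\,-\frac1c,\,-\frac1{bc},\qquad w_i\neq w_j,\qquad\Phi(w_i,w_j)\neq0\quad(i<j),
\end{gather*}
where $\Phi(w,w')=1+w'+(b+c-1)w+bcww'$. The closed subset $b=c$ is $\M_{B_{n-1}}$. On its complement, put
\begin{gather*}
\kappa=\frac{1-b}{1-c},\qquad\zeta_1=1,\qquad\zeta_{i+2}=\frac{1+bw_i}{1+cw_i},\qquad\zeta_n=\frac bc .
\end{gather*}
This change of variables is invertible, with $c=(\kappa-1)/(\kappa-\zeta_n)$. We have
\begin{gather*}
(b-c)\,\Phi(w,w')=(1-c)(1+bw')(1+cw)-(1-b)(1+bw)(1+cw').
\end{gather*}
It follows that $\M_{D_n}\setminus\M_{B_{n-1}}$ is the toric arrangement complement
\begin{gather*}
\big\{(\kappa,\zeta_2,\dots,\zeta_n)\in(\C^*)^n\ \big|\ \kappa\neq1,\ \ \zeta_j\neq\zeta_i\text{ and }\zeta_j\neq\kappa\zeta_i\text{ for }1\leq i<j\leq n\big\}.
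\end{gather*}
Each intersection of the removed divisors is the product of a split torus and groups of roots of unity. So the cohomology is mixed Tate, and the point count is a quasi-polynomial by inclusion-exclusion. We get a tower by removing $\kappa^k=1$ for $1\leq k\leq2^n$, and $\zeta_j=\kappa^k\zeta_i$ for $i<j$ and $|k|\leq2^{n-j}$.

\medskip\noindent{\bf 7.2.3. Type $\boldsymbol{G_2}$.} The letters are $y$, $a$, $a-1$, the polynomials $1+ya^k$ for $0\leq k\leq3$, and
\begin{gather*}
\Phi=1+(3a-1)y+a^3y^2 .
\end{gather*}
The discriminant of $\Phi$ is $(a-1)^2(1-4a)$. So all the removed curves are rational, and the cohomology is mixed Tate. We get a tower by adjoining $\sqrt{1-4a}$ and deleting finitely many values of $a$.

Let $p>3$, and let $\delta\in\{0,2\}$ be the number of primitive cube roots of unity in $\F_p$. Before removing $\Phi=0$, there are $(p-2)(p-5)+2+\delta$ points. The curve $\Phi=0$ has $p-2-\delta$ points with $a\neq0,1$. Exactly two of them, both with $a=-2$, lie on the other removed curves. Hence $\#\M_{G_2}(\F_p)=(p-4)^2+2\delta$, as was found numerically in \cite[Section~7.6]{AHL}.\hfill$\square$

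\para{7.3.} The next lemma is a form of integration by hyperlogarithms, as in \cite{Brown}.

\begin{Lemma}\label{lem:tower}
Let $Y$ be a tower of dimension $n$, with units $u$ and a regular $n$-form $\omega$, all defined over $\bQ$. Let $\Gamma'$ be a compact $n$-cycle on the covering of $Y(\C)$ where $\log u$ is single-valued. Then the Taylor coefficients of $\int_{\Gamma'}u^s\omega$ lie in $\PP$.
\end{Lemma}

\begin{proof}
Consider unipotent algebraic connections over $\bQ$ whose horizontal sections have a rational structure. We call such a connection \emph{good} if, at every algebraic point, each algebraic vector pairs with each rational dual vector to give an element of $\PP$. The connection $\LL_k$ is good.

We claim that if $\mathcal V$ is good on $Y_j$ and $\pi\colon Y_j\to Y_{j-1}$ is the projection, then $R^1\pi_*\mathcal V$ is good. It is unipotent, because $R^1\pi_*$ is right exact and sends the trivial connection to a trivial one. It commutes with base change, so we may restrict to the fiber over an algebraic point. This fiber is an affine line minus a finite set $E\subset\bQ$.

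On the fiber, $\mathcal V$ is a trivial bundle with connection ${\rm d}-\sum_{e\in E}A_e\dlog(x-e)$, for strictly triangular algebraic matrices $A_e$. Its first cohomology is spanned by the forms $v\dlog(x-e)$ with $v$ constant and algebraic. A rational twisted cycle is a combination of loops at an algebraic base point, weighted by rational dual vectors. Parallel transport is a finite sum of iterated integrals. So all the pairings lie in $\PP$, which proves the claim.

The group $H^n(Y,\LL_k)$ is obtained from $\LL_k$ by applying $R^1\pi_*$ a total of $n$ times. The lemma follows.
\end{proof}

\para{7.4. Proof of Theorem~\ref{thm:main}(1).} The sheaf $\LL_k$ is an iterated extension of Tate twists of the constant sheaf. By Proposition~\ref{prop:classical}, the Hodge structure $H^n(\M_D,\LL_k)$ is therefore mixed Tate. Hence so is every $J_\nu^\h$.

Let $Y$ be a tower that is a finite \'etale cover of an open subset $Y^\circ\subset\M_D$. By Lemma~\ref{lem:vanish}(1), the complement of $Y^\circ$ has no $H^n_c$ with coefficients in $L$ or its dual. By Poincar\'e duality, restriction from $H^n(\M_D,L)$ to $H^n(Y^\circ,L)$ is injective. So is the further pullback to $Y$.

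Dually, there is a nonzero Laurent polynomial $f(z)$ with integer coefficients such that $f(z)\Gamma$ is homologous to the image of a cycle $\Gamma'$ over $Y$. By \eqref{eq:Gamma} and Lemma~\ref{lem:tower}, the series $f(e^{2\pi is})J(s)$ has coefficients in $\PP$. In the variables $2\pi is$, the series $f(e^{2\pi is})$ is nonzero and has rational coefficients. Multiplication by it is injective on power series with coefficients in the $\Q$-vector space $\C/\PP$. Hence every $J_\nu$ lies in $\PP$.\hfill$\square$

\para{7.5. Proof of Theorem~\ref{thm:equiv}.} Proposition~\ref{prop:classical} shows that $(a)$ implies $(b)$ and $(c)$. By Poincar\'e duality, $(b)$ implies $(d)$. Now let $D$ be $E_6$, $E_7$, $E_8$ or $F_4$. By Corollary~\ref{cor:cut} and Section~6, condition $(d)$ fails. It remains to show that $(c)$ fails.

Suppose that $\#\M_D(\F_p)=f(p)$ for a polynomial $f$ and all large primes $p\equiv1\pmod N$. Primes of degree one have density one in $\Q(e^{2\pi i/N})$. So Chebotarev's theorem and the trace formula give $\#\M_D(\F_q)=f(q)$ for all finite fields of large characteristic with $q\equiv1\pmod N$. By Katz's theorem \cite[Theorem~6.1.2]{Katz}, the Hodge--Deligne polynomial of $\M_D$ is then $f(xy)$. Thus $P_{g_0}(\M_D)$, taken with no units, is a power of $1-t$.

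The Hodge types of $H^i_c(\M_D,\LL_k)$ satisfy $|p-q|\leq n$. So $g_0$ is annihilated by $\prod_{|j|\leq n}(g_0-2^j)$, and $P_{g_0}(\M_D,u)$ does not depend on $s$. By \eqref{eq:spec}, the pair $(\M_D,u)$ is $g_0$-unipotent. This contradicts Corollary~\ref{cor:cut}.\hfill$\square$

\section{Outlook}

We end with three questions.

\para{8.1. The first non-Tate coefficient.} At what order in $\alpha'$ does $\I_{E_6}$ or $\I_{F_4}$ first fail to be mixed Tate? One may also ask whether $L$-values of $X_1(14)$, or of the weight~3 form of level~7 attached to the K3 surface in \cite{BS}, occur among the coefficients.

\para{8.2. The smallest ring of constants.} In the classical types, the ring $\PP$ is surely larger than necessary. The arrangements of Section~7.2 suggest alternating sums in type $C_n$, and polylogarithms at roots of unity of order less than $n$ in type $D_n$.

\para{8.3. Other binary geometries.} The proof of Theorem~\ref{thm:simple} uses little more than smoothness and the shape of the $u$-equations. Configuration spaces of this kind exist for all algebras of finite representation type \cite{AFPST}. For which algebras is the amplitude mixed Tate?

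\appendix

\section{A lemma on characteristic polynomials}

Let $R=\C[[s_1,\dots,s_r]]$ and $R'=R/(s_r)$. For a finitely generated $R$-module $M$ with an endomorphism $g$, put $p_R(M)=\det(1-tg\mid M\otimes_RK)$. Define $p_{R'}$ in the same way. Let $M[s_r]$ be the kernel of $s_r$ on $M$.

\begin{Lemma}\label{lem:alg}
The polynomial $p_R(M)$ has coefficients in $R$, and
\begin{gather*}
p_R(M)\big|_{s_r=0}=\frac{p_{R'}(M/s_rM)}{p_{R'}(M[s_r])}.
\end{gather*}
\end{Lemma}

\begin{proof}
The eigenvalues of $g$ are integral over $R$, and $R$ is integrally closed. This gives the first claim.

For the formula we may localize at $(s_r)$, and thus work over a discrete valuation ring. By the snake lemma, both sides are multiplicative in short exact sequences. We filter $M$ by its torsion submodule, and the torsion submodule by powers of $s_r$. It then suffices to treat two cases. If $M$ is free, the formula is clear. If $s_rM=0$, both sides equal $1$.
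\end{proof}

\end{document}
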